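\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Exp}{\mathbb{E}\mathrm{xp}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
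\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hilbert schemes of reduced planar curves via vanishing cycles]
{The support theorem for Hilbert schemes of reduced planar curves via vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Migliorini, Shende and Viviani which
expresses the cohomology of the Hilbert schemes of a reduced locally planar
curve through the fine compactified Jacobians of its connected subcurves.
Near a nodal curve, the sum of the parameters smoothing the nodes is a
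Morse--Bott function on both moduli spaces, and its vanishing cycles determine
all summands in the decomposition theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi:\cC\to B$ be a family of nonsingular connected projective curves. The
cohomology of the relative symmetric products $\pi^{[n]}$ and of the relative
Jacobian $\pi^J$ is obtained from that of the curves by linear algebra. Writing
$\Lambda$ for the field of coefficients and $\LL=\Lambda(-1)[-2]$, one has
Macdonald's formula \cite{Mac}:
\begin{equation}\label{eq:mac}
\bigoplus_{n} q^n R\pi^{[n]}_*\Lambda\cong
\frac{\bigoplus_i q^i\,\ext^i R^1\pi_*\Lambda\,[-i]}{(1-q)(1-q\LL)},
\qquad \ext^iR^1\pi_*\Lambda\cong R^i\pi^J_*\Lambda .
\end{equation}

When the curves acquire planar singularities, $\pi^{[n]}$ is taken to be the
relative Hilbert scheme and $\pi^J$ a relative compactified Jacobian. If the
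curves stay integral and the family is large enough, \eqref{eq:mac} survives,
with local systems replaced by their intersection complexes \cite{MY,MS1}.
With reducible curves it fails already for $n=1$: as a conic breaks into two
lines $H^2$ jumps, and $R\pi_*\Lambda$ gains a summand at the special point.
Migliorini, Shende and Viviani \cite{MSV} found all such summands. Our purpose
is to give a simpler proof of their theorem.

We work over $k=\CC$ or $k=\ov{\mathbb F}_p$, for any $p$, with
$\Lambda=\ov\QQ_\ell$ and $\ell\neq p$. Over $\CC$ one may also take
$\Lambda=\QQ$. Let $\pi:\cC\to B$ be a versal family of reduced locally planar
curves, and $\pi_\sm$ its restriction to the locus of nonsingular curves. For
the Jacobians, reducibility brings no new summands.

\begin{theorem}[{\cite[Theorem 5.12]{MSV}}]\label{thm:jac}
For any relative fine compactified Jacobian $\pi^J:\ov J\to B$,
\[
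R\pi^J_*\Lambda\cong\bigoplus_i IC(\ext^iR^1\pi_{\sm*}\Lambda)[-i].
\]
In particular ${}^pR^i\pi^J_*\Lambda\cong IC(\ext^iR^1\pi_{\sm*}\Lambda)$.
\end{theorem}

For the Hilbert schemes, let $\Sigma_d\subseteq B$ be the locus of nodal curves
with exactly $d$ nodes and with nonsingular irreducible components, and let
$\wt\pi_d$ be the family of their normalizations. Let $\epsilon_d$ be the rank
one local system on $\Sigma_d$ for which an ordering of the two branches at
every node gives a generator, and reversing the order at one node changes its
sign. It is trivial if the irreducible components have no monodromy.

\begin{theorem}[{cf.\ \cite[Theorem 5.10]{MSV}}]\label{thm:hilb}
For every $n$,
\[
R\pi^{[n]}_*\Lambda\cong\bigoplus_{d=0}^n
IC\bigl(R\wt\pi^{[n-d]}_{d*}\Lambda\otimes\epsilon_d\bigr)\otimes\LL^d .
\]
\end{theorem}

The two statements combine into an exponential formula near a given fibre
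$C=\cC_o$. Let $\cP$ be the set of decompositions of $C$ into connected
subcurves without common components, and write $\mu\succcurlyeq\lambda$ if $\mu$
refines $\lambda$. After passing to an \'etale neighbourhood of $o$, each
$\lambda\in\cP$ persists along a smooth closed subvariety
$B_\lambda\subseteq B$, over which every $D\in\lambda$ extends to a family
$\cC_{\lambda,D}$ (Lemma \ref{lem:strata}). Let
$\pi_\lambda:\coprod_{D}\cC_{\lambda,D}\to B_\lambda$ be their disjoint union;
for the coarsest $\lambda$ this is $\pi$. If $\mathcal G$ assigns to each family
of connected curves a series of complexes on its base, put
\[
\Exp(\mathcal G)|_{B_\lambda}=\bigoplus_{\mu\succcurlyeq\lambda}\
\bigotimes_{D\in\mu}\mathcal G(\cC_{\mu,D}\to B_\mu),
\]
each term being extended by zero from $B_\mu$. The main theorem of \cite{MSV}
is the following.

\begin{theorem}[{\cite[Theorem 1.10]{MSV}}]\label{thm:main}
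Write $\pi$ also for $\coprod\pi_\lambda$, and $g$ for the arithmetic genus of
the curves in whichever family is at hand. On $\coprod B_\lambda$ there are
isomorphisms
\begin{align*}
(q\LL)^{1-g}\bigoplus_n q^nR\pi^{[n]}_*\Lambda
&\cong\Exp\left((q\LL)^{1-g}\,
\frac{\bigoplus_i q^i\,IC(\ext^iR^1\pi_{\sm*}\Lambda)[-i]}{(1-q)(1-q\LL)}\right)\\
&\cong\Exp\left((q\LL)^{1-g}\,
\frac{\bigoplus_i q^i\,{}^pR^i\pi^J_*\Lambda\,[-i]}{(1-q)(1-q\LL)}\right).
\end{align*}
\end{theorem}

In \cite{MSV} the symbol $B_\lambda$ denotes the nodal open part of our
$B_\lambda$; we prove the formula on the whole closed stratum. Its stalk at $o$
reads as follows.

\begin{corollary}\label{cor:local}
Let $Gr^i_PH^*(\ov J_D)$ be the stalk at $D$ of ${}^pR^i\pi^J_*\Lambda[-i]$ in a
versal deformation of $D$. It is independent of the deformation, and
\[
(q\LL)^{1-g(C)}\bigoplus_nq^nH^*(C^{[n]})\cong
\bigoplus_{\lambda\in\cP}\bigotimes_{D\in\lambda}
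\frac{(q\LL)^{1-g(D)}\bigoplus_iq^i\,Gr^i_PH^*(\ov J_D)}{(1-q)(1-q\LL)}.
\]
\end{corollary}

We recall how these results are proved in \cite{MSV}. The theory of higher
discriminants reduces them to nodal curves, where stalks are compared. The
stalks of the intersection complexes are computed from the
Cattani--Kaplan--Schmid complex in terms of the dual graph. The points of the
Hilbert schemes are counted over finite fields, using the theorem for integral
curves. A combinatorial identity matches the two answers, and Chebotarev's
theorem turns this into an isomorphism. The Jacobians need a separate
smoothness criterion and a comparison of weight polynomials.

We keep the reduction to nodal curves and replace the rest. Every summand whose
support passes through a point can contribute to the stalk there, which is why
stalks are hard to compare. We use instead the vanishing cycles $\phi_h$ of the
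function $h=\sum t_e$, where $t_e$ smooths the node $e$. This functor fixes a
summand supported where all the nodes persist. On either moduli space, $t_e$ is
locally a coordinate or a product $u_ev_e$ of two coordinates. So $h$ is a
Morse--Bott function, and its critical points are the sheaves coming from the
normalization. There are three consequences.
\begin{enumerate}
\item At a connected reducible curve, $h$ has no critical point on $\ov J$,
because a stable sheaf is indecomposable. Thus $\phi_h$ kills
$R\pi^J_*\Lambda$, and with it each $IC(\ext^iR^1\pi_{\sm*}\Lambda)$.
\item If an irreducible component has a node, no summand is supported on the
stratum of the curve. Vanishing cycles remove the other nodes, and for a
single node this follows from the Picard--Lefschetz formula.
\item If the irreducible components are nonsingular, then by (1) $\phi_h$ kills
the summands of $R\pi^{[n]}_*\Lambda$ with larger support. The summand on the
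stratum is therefore the cohomology of the critical locus, which is a
symmetric product of the normalization.
\end{enumerate}
No stalk of an intersection complex is computed and no points are counted. The
theorem for integral curves is not used, nor is Ng\^o's support theorem.

\begin{example}
For the family of conics $xy=t$, the summands of $R\pi^{[n]}_*\Lambda$ with full
support are constant, so $\phi_t$ kills them. The critical locus of $t$ on
$\cC^{[n]}$ is $(\mathbb P^1\sqcup\mathbb P^1)^{[n-1]}$. Hence the summands at
$t=0$ have generating series $q\LL/((1-q)(1-q\LL))^2$.
\end{example}

Several ingredients are borrowed. Lemma \ref{lem:supp} is the argument of
\cite{MS1,MS2}. It rests on the deformation theory of \cite{FGvS,S} and on the
density of nodal curves in equigeneric strata \cite{T,DH}, both of which we
reprove in the form needed. The local equation $uv=t$ is in \cite{Ran} for
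Hilbert schemes and in \cite{CKV} for Jacobians. Indecomposability of stable
sheaves is used to restrict supports in \cite[\S4]{MSV}. The functor $\phi_h$
computes the Morse groups of stratified Morse theory \cite{GM}, and vanishing
cycles were applied to the formula for integral curves, taken as known, in
\cite{MT}. What we add is the deduction (1)--(3). For other approaches to
related statements see \cite{Ren,K}, which use creation and annihilation
operators, and \cite[\S9]{MM}, which uses Ng\^o's method. Zhao \cite{Z1,Z2}
extends the formula to nonreduced curves on the plane and the quadric, with
\cite{MSV} as an input; sign local systems such as $\epsilon_d$ already appear
there.

\section{Background}

\subsection{Notation}
A \emph{curve} is projective, reduced and locally planar, and may be
disconnected. A \emph{family} is a flat projective morphism whose fibres are
curves, over a smooth variety. Points are closed points unless we say otherwise.
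For a curve $C$ with normalization $\wt C$, put $g(C)=1-\chi(\cO_C)$ and let
$\delta(C)=g(C)-g(\wt C)$ be the cogenus. As $C$ is Gorenstein, the conductor of
any partial normalization $C'\to C$ has colength $g(C)-g(C')$ in $\cO_C$.
Hilbert schemes of negative length are empty.

For a local system $L$ on a smooth locally closed subvariety of $B$, we write
$IC(L)$ for its intersection complex, shifted so as to restrict to $L$ and
extended by zero to $B$. If $L$ is a complex with locally constant cohomology,
$IC(L)$ means $\bigoplus_iIC(\mathcal H^iL)[-i]$. Perverse cohomology is indexed
so that local systems on $B$ sit in degree zero. The dimension of a complex of
vector spaces is the total dimension of its cohomology.

\subsection{The decomposition theorem and vanishing cycles}

\begin{fact}[\cite{BBD}; see \cite{dCM} for $\Lambda=\QQ$]\label{fact:dec}
Let $\rho:X\to B$ be proper with $X$ smooth. Then
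$R\rho_*\Lambda\cong\bigoplus_ZK_Z$, a finite sum over irreducible closed subsets
$Z\subseteq B$, where $K_Z\cong IC(K_Z|_U)$ for every small enough dense open
$U\subseteq Z$. Every direct summand of $K_Z$ has the same property.
\end{fact}

The $Z$ with $K_Z\ne0$ are the \emph{supports}. For a function $h$ on a variety
$Y$, let $\psi_h$ be the nearby cycles and put
$\phi_hK=\mathrm{Cone}(K|_{h=0}\to\psi_hK)[-1]$.

\begin{fact}[{\cite[XIII; XV, \S2]{SGA7}}]\label{fact:phi}\
\begin{enumerate}[(i)]
\item $\phi_h$ commutes with proper direct image and smooth pullback, and
$\phi_h\Lambda$ vanishes where $h$ is smooth.
\item If $h$ vanishes on the support of $K$, then $\psi_hK=0$ and $\phi_hK=K$.
\item For a monodromy operator $T$, the endomorphism $T-1$ of $\psi_hK$ factors
through $\phi_hK[1]$.
\item Let $Y$ be smooth and let $W$ be the set of critical points of $h$ in
$h^{-1}(0)$. Suppose that at each point of $W$ we have $h=\sum_{i=1}^du_iv_i$,
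where the $u_i,v_i$ are part of a system of \'etale coordinates. Then
$\phi_h\Lambda\cong\epsilon\otimes\LL^d$, where $\epsilon$ is the rank one local
system on $W$ whose two opposite generators correspond to the two families of
maximal isotropic subspaces for the Hessian quadratic form on the normal space
of $W$.
\end{enumerate}
\end{fact}

Part (iv) is the usual computation for an ordinary double point: the Milnor
fibre $\sum u_iv_i=1$ is an affine space bundle over $\mathbb A^d\setminus0$. It
holds in every characteristic.

\subsection{Families of locally planar curves}
Let $\pi:\cC\to B$ be a family and $C=\cC_b$. At each singular point $p$ of $C$
write
\[
\wh\cO_{\cC,p}=\wh\cO_{B,b}[[x,y]]/(F_p),\qquad
R_p=\wh\cO_{C,p}=k[[x,y]]/(f_p).
\]
We call $\pi$ \emph{versal} if, for every $b$, the map
$\xi\mapsto(\partial_\xi F_p)_p$ from $T_bB$ to
$\bigoplus_pR_p/(\partial_xf_p,\partial_yf_p)$ is surjective. This condition is
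open in $b$. It says that the formal neighbourhood of $b$ is smooth over the
deformation functor of the singularities of $C$, so it holds for families which
are versal in the usual sense. The conductor $\fc_p\subseteq R_p$ of the
normalization $\wt R_p$ contains $\partial_xf_p$ and $\partial_yf_p$, so we
obtain a map
\[
\kappa_b:T_bB\to\bigoplus_pR_p/\fc_p
\]
to a space of dimension $\delta(C)$. Let $N_d\subseteq B$ be the locus of nodal
curves with exactly $d$ nodes.

\begin{definition}\label{def:adm}
A family is \emph{admissible} if, for every $b\in B$,
\begin{enumerate}[(a)]
\item $\kappa_b$ is surjective, and
\item $b$ lies in the closure of $N_d$, where $d=\delta(\cC_b)$.
\end{enumerate}
\end{definition}

By (a), $N_d$ is smooth of pure codimension $d$; see Setup \ref{setup}. Versal
families are admissible: (a) is clear, and the classical property (b) is proved
in the Appendix. We will prove Theorems \ref{thm:jac} and \ref{thm:hilb} for
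all admissible families.

\begin{remark}
Condition (a) is equivalent to the smoothness of all the $\cC^{[n]}$
\cite{S}, \cite[Theorem 8]{MS1}. So the ``independently broken H-smooth''
families, to which the theorems are extended in \cite[\S5.5]{MSV}, are
admissible. We make no claim about families which violate (b).
\end{remark}

\subsection{Fine compactified Jacobians}
For a family of connected curves, a relative fine compactified Jacobian
$\pi^J:\ov J\to B$ parameterizes the rank one torsion free sheaves which are
stable for a general polarization. We need only the following.

\begin{fact}[\cite{E}; see also \cite{MRV1}]\label{fact:jac}
Relative fine compactified Jacobians exist \'etale locally on $B$. Each is proper
over $B$ and open in the moduli space of simple rank one torsion free sheaves.
Its fibre at an irreducible curve consists of all rank one torsion free sheaves
of some degree.
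\end{fact}

For a disjoint union of families of connected curves, we let $\ov J$ be the fibre
product of their Jacobians. (In \cite{MSV} it is declared empty. This does not
affect Theorem \ref{thm:main}, whose right hand side involves only connected
curves.) Any family is such a disjoint union \'etale locally. We will prove
Theorem \ref{thm:jac} for these products too.

\subsection{Deformations of sheaves}\label{sec:def}
From now on $\pi$ is admissible, and $\rho:X\to B$ denotes either $\pi^{[n]}$ or
$\pi^J$. A point $z\in X$ over $b$ gives a rank one torsion free sheaf $M$ on
$C=\cC_b$; for the Hilbert scheme this is the ideal sheaf. Let $M_p$ be its
completed stalk. We write $A'\to A$ for a surjection of local Artin
$k$-algebras with one-dimensional kernel $k\eta$, and use subscripts for
deformations over these rings.

\begin{lemma}\label{lem:lift}
Suppose given an $A$-point of $X$ centred at $z$, a lift to $A'$ of its image in
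$B$, and, for each singular point $p$, an $A'$-flat $R_{p,A'}$-module $M_{p,A'}$
lifting $M_{p,A}$. Then the $A$-point lifts to an $A'$-point of $X$ inducing
these data.
\end{lemma}

\begin{proof}
Consider the Hilbert scheme. The problem is local on $C$, and at smooth points
divisors lift. At a singular point, the obstruction to lifting the inclusion
$M_{p,A}\to R_{p,A}$ lies in $\Ext^1_{R_p}(M_p,R_p)$. This group is zero, since
$R_p$ is Gorenstein and $M_p$ is torsion free. Any lift is injective with flat
cokernel, because its reduction to $k$ is injective.

For the Jacobian, the obstruction to lifting $M_A$ lies in $\Ext^2(M,M)$, the
lifts form a torsor under $\Ext^1(M,M)$, and likewise at each $p$. The higher
$\mathcal Ext$ sheaves are supported at the singular points, and $H^2$ of a
coherent sheaf on $C$ vanishes. So the map
$\Ext^i(M,M)\to\bigoplus_p\Ext^i_{R_p}(M_p,M_p)$ is injective for $i=2$ and
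surjective for $i=1$.
\end{proof}

Local deformations are described by matrices. We drop $p$ from the notation for
the moment, so that $M$ is an $R$-module. Having depth one, it is the cokernel of
a square matrix $\Phi$ over $k[[x,y]]$, and its flat deformations as a
$k[[x,y]]$-module are the cokernels of the lifts $\Phi_A$ of $\Phi$. Moreover,
\begin{equation}\label{eq:det}
\coker\Phi_A\text{ is a module over }R_A=A[[x,y]]/(F_A)
\iff(\det\Phi_A)=(F_A).
\end{equation}
One direction is Cramer's rule. For the other, $\coker\Phi_A$ is an invertible
$R_A$-module away from the closed point. So the two principal ideals agree
there, and hence everywhere, as $A[[x,y]]$ has depth two. Rescaling a row, we
may assume $\det\Phi=f$, and $\det\Phi_A=F_A$ when \eqref{eq:det} holds.

\begin{lemma}[cf.\ {\cite[\S C]{FGvS}}]\label{lem:cond}
The entries of the adjugate matrix $\adj\Phi$ generate an ideal of $k[[x,y]]$
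containing the preimage of $\fc$.
\end{lemma}

\begin{proof}
The ideal contains $f$. Since $k$ is infinite, some element of $M$ generates
$M\wt R$ over $\wt R$, so we may assume $R\subseteq M\subseteq\wt R$. Then
multiplication by $c\in\fc$ is a map $M\to R$ whose image contains $c$. This map
is given by a row vector $w$ over $k[[x,y]]$ with $w\Phi=fw'$ for some $w'$.
Multiplying by $\adj\Phi$ gives $w=w'\adj\Phi$, so the entries of $w$ lie in
the ideal.
\end{proof}

\begin{proposition}\label{prop:smooth}
$X$ is smooth, and the image of $d\rho_z$ contains $\ker\kappa_b$ for every $z$
over $b$.
\end{proposition}

\begin{proof}
Given an $A$-point of $X$, lift its image in $B$ and the matrices $\Phi_{p,A}$ to
$A'$ arbitrarily. Then $F_{p,A'}-\det\Phi_{p,A'}=\eta g_p$ with
$g_p\in k[[x,y]]$. Changing the lift in $B$ by $\xi\in T_bB$ adds
$\partial_\xi F_p$ to $g_p$, so by (a) we can make every $g_p$ map into $\fc_p$.
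Adding $\eta\Psi$ to $\Phi_{p,A'}$ adds $\eta\tr(\Psi\adj\Phi_p)$ to its
determinant, so by Lemma \ref{lem:cond} we can then make $g_p=0$. By Lemma
\ref{lem:lift} the $A$-point lifts. Thus $X$ is smooth.

Now take $A=k$ and $A'=k[\eta]/(\eta^2)$, and start from a vector in
$\ker\kappa_b$ and the constant lifts of the $\Phi_p$. The first correction is
not needed, so this vector lifts to $T_zX$.
\end{proof}

\section{Nodal curves}\label{sec:nodal}

\begin{setup}\label{setup}
Let $C=\cC_b$ be nodal, with set of nodes $E$. On a small \'etale neighbourhood
of $b$, each $e\in E$ extends to a section of $\pi$ over a divisor $t_e=0$, along
which $\cC$ has \'etale local equation $xy=t_e$, and the fibres have no other
singular points. We may multiply $t_e$ by any unit. Since
$\kappa_b=(dt_e)_{e\in E}$, we may assume that the $t_e$ are part of a system of
coordinates. We may also fix an ordering of the two branches along each section.
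We call these data a \emph{nodal chart}, denote its base again by $B$, and
replace it by smaller \'etale neighbourhoods of $b$ without comment.

For $S\subseteq E$, let $B_S=\{t_e=0\text{ for all }e\in S\}$, and let
$\pi_S:\cC_S\to B_S$ be obtained by normalizing the nodes in $S$. This is again
a nodal chart, with set of nodes $E\setminus S$. Put
\[
h_S=\sum_{e\in S}t_e,\qquad \phi_S=\phi_{h_S}.
\]
\end{setup}

Call a node \emph{internal} if its two branches lie on the same irreducible
component, and \emph{external} otherwise. As $\pi_E$ is smooth and proper, the
type of a node is locally constant along $B_E$. So $\Sigma_d$ is a union of
connected components of $N_d$.

\subsection{Local equations}
At a node $R=k[[x,y]]/(xy)$, a rank one torsion free module is either free or
isomorphic to $\wt R=R/x\oplus R/y$. In the second case
\begin{equation}\label{eq:ext}
\Ext^1_R(\wt R,\wt R)=\Ext^1_R(R/y,R/x)\oplus\Ext^1_R(R/x,R/y)
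\end{equation}
is a sum of two lines, which are ordered by an ordering of the branches.

\begin{lemma}[cf.\ \cite{Ran,CKV}]\label{lem:uv}
In a nodal chart, let $z\in X$, and let $I\subseteq E$ be the set of nodes at
which the sheaf $M$ is not free. \'Etale locally at $z$ we have $t_e=u_ev_e$ for
$e\in I$, where $u_e,v_e$ vanish at $z$, and the functions $u_e,v_e$ $(e\in I)$
and $t_e$ $(e\notin I)$ have independent differentials. The map $(du_e,dv_e)$
sends a tangent vector at $z$ to the class in \eqref{eq:ext} of the induced
deformation of $M_e$.
\end{lemma}

\begin{proof}
We claim that every deformation of $\wt R$ on the curve $xy=t$ over $A$ is the
cokernel of
\[
\begin{pmatrix}x&u\\ v&y\end{pmatrix},\qquad u,v\in\mathfrak m_A,\quad uv=t .
\]
Assume this over $A$. A lift to $A'$ is presented by a matrix of the same shape
plus $\eta\Psi$. Row and column operations change $\Psi$ by
$G\diag(x,y)+\diag(x,y)H$ for arbitrary $G,H$. Using them, and changing the lifts
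of $u$ and $v$, we reach $\Psi=\diag(a(y),c(x))$. The determinant is then
$xy-uv+\eta(ya(y)+xc(x))$. By \eqref{eq:det} it is a multiple of $xy-t$, which
forces $a=c=0$ and $uv=t$. This proves the claim. To first order, $(u,v)$ is the
class of the deformation in \eqref{eq:ext}.

Passing to the limit gives $t_e=u_ev_e$ in $\wh\cO_{X,z}$. By Artin approximation
such a factorization, with the same linear terms, exists \'etale locally. By
Lemma \ref{lem:lift}, any values of $du_e,dv_e$ $(e\in I)$ and $dt_e$
$(e\notin I)$ are taken on some tangent vector of $X$.
\end{proof}

\subsection{Determination of the vanishing cycles}

\begin{proposition}\label{prop:morse}
In a nodal chart, the following hold.
\begin{enumerate}[(i)]
\item For $S\subseteq E$,
\[
\phi_SR\pi^{[n]}_*\Lambda\cong R\pi^{[n-|S|]}_{S*}\Lambda\otimes\LL^{|S|}.
\]
The isomorphism depends only on the function $h_S$ and on the orderings of the
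branches. It changes sign if the order is reversed at one node of $S$.
\item If all nodes are internal, then
$\phi_SR\pi^J_*\Lambda\cong R\pi^J_{S*}\Lambda\otimes\LL^{|S|}$.
\item If some node is external, then $\phi_ER\pi^J_*\Lambda=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\phi_SR\rho_*\Lambda=R\rho_*\phi_{h_S\circ\rho}\Lambda$. In the notation
of Lemma \ref{lem:uv},
\[
h_S\circ\rho=\sum_{e\in S\cap I}u_ev_e+\sum_{e\in S\setminus I}t_e .
\]
So the critical locus is the set $X_S$ of sheaves which are free at no node of
$S$, and Fact \ref{fact:phi}(iv) applies along it. The normal bundle of $X_S$ is
the sum over $e\in S$ of the planes \eqref{eq:ext}. The first lines of these
planes span a maximal isotropic subbundle, and exchanging the two lines in one
plane moves it to the other family. Hence
$\phi_{h_S\circ\rho}\Lambda\cong\Lambda_{X_S}\otimes\LL^{|S|}$, with the stated
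dependence on the orderings.

It remains to identify $X_S$. It suffices to do so up to a proper bijective
morphism, since this does not change the direct image of $\Lambda$. Let
$\nu:\cC_S\to\cC|_{B_S}$ be the partial normalization. On each fibre, $\nu_*$
identifies the rank one torsion free sheaves upstairs with those downstairs which
are free at no node of $S$.

(i) An ideal in $X_S$ is a $\nu_*\cO$-module, so it lies in the conductor $\fc_S$
of $\nu$. This conductor is the ideal of the nodes in $S$, and is invertible on
$\cC_S$. Therefore $W\mapsto\fc_S\cdot\mathcal I_W$ is a proper bijective
morphism $\cC_S^{[n-|S|]}\to X_S$.

(ii) The connected components of the fibres are irreducible, so stability imposes
no condition. Thus $\nu_*$ is a proper bijective morphism to $X_S$ from the
compactified Jacobian of $\pi_S$ of the appropriate degree.

(iii) Some connected component of $C$ is reducible. A sheaf on it which comes
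from the normalization is decomposable, hence not simple. So $X_E$ has no point
over $b$, and by properness none over a neighbourhood of $b$.
\end{proof}

\subsection{Two consequences}

\begin{corollary}\label{cor:external}
If $C$ has an external node, then $\phi_E\,IC(R\pi^{[m]}_{\sm*}\Lambda)=0$ for
all $m$.
\end{corollary}

\begin{proof}
We may assume that $\cC$ is a disjoint union of families of connected curves, and
that $\ov J$ exists. By \eqref{eq:mac} and the K\"unneth formula,
$IC(R\pi^{[m]}_{\sm*}\Lambda)$ is a sum of shifts and twists of the complexes
$IC(\ext^iR^1\pi_{\sm*}\Lambda)[-i]$. By Fact \ref{fact:dec} these are summands
of $R\pi^J_*\Lambda$, which $\phi_E$ kills by Proposition \ref{prop:morse}(iii).
\end{proof}

\begin{corollary}\label{cor:internal}
Let $P$ be a direct summand of $K=R\rho_*\Lambda$ supported on $B_E$. Suppose
that $\rho=\pi^{[n]}$ and $C$ has an internal node, or that $\rho=\pi^J$ and
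$E\neq\emptyset$. Then $P_b=0$.
\end{corollary}

\begin{proof}
For every $S$, the complex $P=\phi_SP$ is a summand of $\phi_SK$. So by
Proposition \ref{prop:morse}(iii) we may assume, when $\rho=\pi^J$, that all
nodes are internal. Choose an internal node $e$ and take $S=E\setminus\{e\}$. By
Proposition \ref{prop:morse}(i),(ii) we may replace $\pi$ by $\pi_S$, and $n$ by
$n-|S|$. We then restrict to a smooth curve through $b$ on which $t=t_e$ is a
coordinate. Thus we may assume that $\dim B=1$ and that $e$ is the only node.

Let $C'$ be the nearby smooth curve. The node does not separate, so its vanishing
cycle $\alpha$ is nonzero. By the Picard--Lefschetz formula
\cite[XV, \S3]{SGA7} there is a monodromy operator $T$ with
\[
H^*(C')=V\oplus\langle\alpha,\beta\rangle,\qquad
T|_V=1,\quad T\alpha=\alpha,\quad T\beta=\beta+\alpha,
\]
where $\alpha,\beta$ have degree one and $V\cong H^*(\wt C)$. The cohomology of
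$(\psi_tK)_b$ is the graded symmetric power $\Sym^nH^*(C')$ for the Hilbert
scheme, and $\ext^*H^1(C')$ for the Jacobian. Since $T$ fixes $\alpha\beta$, the
image of $T-1$ is, respectively,
\[
\alpha\cdot\Sym^{n-1}V\cong H^*(\wt C^{[n-1]})
\qquad\text{or}\qquad
\alpha\cdot\ext^*V^1\cong H^*(J_{\wt C}),
\]
up to a shift. In both cases Proposition \ref{prop:morse} gives
$\rk(T-1)=\dim(\phi_tK)_b$. Now write $K=K'\oplus P$. Then $\psi_tK=\psi_tK'$, so
by Fact \ref{fact:phi}(iii)
\[
\dim(\phi_tK)_b=\rk(T-1)\le\dim(\phi_tK')_b=\dim(\phi_tK)_b-\dim P_b .\qedhere
\]
\end{proof}

\section{Support theorems}

We return to an admissible family, over a base which we may take to be
connected, and write $K=R\rho_*\Lambda=\bigoplus_ZK_Z$ as in Fact \ref{fact:dec}.

\subsection{Reduction to nodal curves}

\begin{lemma}[cf.\ \cite{MS1,MS2}]\label{lem:supp}
A support of codimension $d$ is an irreducible component of $\ov{N_d}$.
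\end{lemma}

\begin{proof}
Let $b$ be a general point of the support $Z$, and let $h$ be any function near
$b$ vanishing on $Z$. Then $K_Z=\phi_hK_Z$ is a summand of
$R\rho_*\phi_{h\circ\rho}\Lambda$, so $h\circ\rho$ has a critical point over $b$.
By Proposition \ref{prop:smooth}, $dh_b$ vanishes on $\ker\kappa_b$. Hence
$T_bZ\supseteq\ker\kappa_b$, and $d\le\delta(\cC_b)$. By (b), $Z$ lies in
$\bigcup_{d'\ge d}\ov{N_{d'}}$. The claim follows because $N_{d'}$ has pure
codimension $d'$.
\end{proof}

\subsection{Jacobians and Hilbert schemes}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
Let $Z$ be a support of codimension $d$ and $b\in Z$ a general point, so that
$(K_Z)_b\neq0$. By Lemma \ref{lem:supp} there is a nodal chart at $b$ in which
$Z=B_E$ and $|E|=d$. Corollary \ref{cor:internal} forces $d=0$. So $K=K_B$, and
$K_B$ is determined over the locus of nonsingular curves by \eqref{eq:mac}.
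\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
In the same way, Lemma \ref{lem:supp} and Corollary \ref{cor:internal} show that
every support is a component of some $\ov{\Sigma_d}$. We prove by induction on
$d$ that, for every component $Z$ of $\ov{\Sigma_d}$,
\begin{equation}\label{eq:KZ}
K_Z\cong IC\bigl((R\wt\pi^{[n-d]}_{d*}\Lambda\otimes\epsilon_d)|_{Z\cap\Sigma_d}\bigr)
\otimes\LL^d .
\end{equation}
For $d=0$ this is clear.

Let $d>0$, and take a nodal chart at a general point $b\in Z$. Choose a function
$h$ on a \emph{Zariski} neighbourhood of $b$ which vanishes on $Z$ and has
$dh_b=\sum_edt_e$. In the chart $h=\sum a_et_e$ with $a_e$ units, and rescaling
the $t_e$ makes $h=h_E$.

Let $Z'\ne Z$ be a support containing $b$. In the chart it is a union of subspaces
$B_S$ with $S\subsetneq E$, so the inductive hypothesis applies to it. The sign
local system is trivial in the chart, so $K_{Z'}$ is there a sum of complexes
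\[
IC\bigl(R\pi^{[n-|S|]}_{S,\sm*}\Lambda\bigr)\otimes\LL^{|S|}.
\]
On $B_S$ we have $h=h_{E\setminus S}$. The central fibre of $\pi_S$ still has a
node, which is external because $b\in\Sigma_d$. So Corollary \ref{cor:external},
applied to $\pi_S$, gives $\phi_hK_{Z'}=0$ near $b$. Therefore, on a Zariski
neighbourhood of $b$,
\[
K_Z=\phi_hK_Z\cong\phi_hK .
\]
In the chart, Proposition \ref{prop:morse}(i) identifies $\phi_hK$ with
$R\wt\pi^{[n-d]}_{d*}\Lambda\otimes\LL^d$. The function $h$ being fixed, this
identification depends only on the orderings of the branches, by the sign rule
defining $\epsilon_d$. After twisting by $\epsilon_d$, the induced isomorphisms
of cohomology sheaves thus descend to a dense open subset of $Z$. By Fact
\ref{fact:dec} this proves \eqref{eq:KZ}.
\end{proof}

\subsection{Families of subcurves and the exponential formula}
To put the result in exponential form, we describe $\ov{\Sigma_d}$ near a fibre
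$C=\cC_o$ of a versal family. For $\lambda\in\cP$, define $\delta(\lambda)$ by
\begin{equation}\label{eq:genus}
1-g(C)+\delta(\lambda)=\sum_{D\in\lambda}\bigl(1-g(D)\bigr).
\end{equation}
It is the sum of the pairwise intersection numbers of the subcurves in $\lambda$.

\begin{lemma}\label{lem:strata}
After replacing $B$ by an \'etale neighbourhood of $o$, there are distinct smooth
connected closed subvarieties $B_\lambda\ni o$, for $\lambda\in\cP$, with the
following properties.
\begin{enumerate}[(i)]
\item Over $B_\lambda$, the family $\cC$ is a union of families $\cC_{\lambda,D}$
of connected curves deforming the $D\in\lambda$, and their disjoint union
$\pi_\lambda$ is versal.
\item The components of $\ov{\Sigma_d}$ are the $B_\lambda$ with
$\delta(\lambda)=d$.
\item The same construction applied to $\pi_\lambda$ gives the $B_\mu$ and
$\pi_\mu$ with $\mu\succcurlyeq\lambda$.
\end{enumerate}
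\end{lemma}

\begin{proof}
Regard $\lambda=(D_1,\dots,D_r)$ as a point of the $r$-th fibre power of the
Hilbert scheme of $\cC/B$. An infinitesimal flat deformation of $D_i$ inside a
given $\cC_A$ is unique if it exists: it is determined over the smooth locus of
$C$, and is the closure of that part. So the fibre power is unramified over $B$ at
this point. After \'etale localization, a neighbourhood of the point is then a
closed subscheme $B_\lambda\subseteq B$, carrying the families $\cC_{\lambda,D_i}$.

The deformations of the $D_i$ exist exactly when, at each singular point, the
equation $F_A$ factors as $\prod F_i$, with $F_i$ deforming the local equation
$f_i$ of $D_i$. This description gives (iii). Lift the $F_i$ to $A'$ arbitrarily.
By versality, the deformation of the singularities defined by the products is
induced by a lift $\Spec A'\to B$. Hence $B_\lambda$ is smooth and $\pi_\lambda$
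is versal at $o$, and (i) follows after shrinking.

The space $T_oB_\lambda$ consists of the $\xi$ with
$\partial_\xi F\in(f/f_1,\dots,f/f_r)$ at each singular point. These ideals form
the conductor of $\coprod D_i\to C$, so $\codim B_\lambda\le\delta(\lambda)$. On
the other hand, for $b\in B_\lambda$,
\[
\delta(\cC_b)=\delta(\lambda)+\sum_i\delta\bigl((\cC_{\lambda,D_i})_b\bigr).
\]
By (b), $B_\lambda$ is therefore a component of $\ov{N_{\delta(\lambda)}}$, and
over its general point the $\cC_{\lambda,D_i}$ are nonsingular. So it is a
component of $\ov{\Sigma_{\delta(\lambda)}}$. It determines $\lambda$, because the
$\cC_{\lambda,D_i}$ are the irreducible components of $\cC|_{B_\lambda}$.

Conversely, take an arc $\Spec k[[s]]\to B$ centred at $o$ with generic point in
$\Sigma_d$. After a finite base change, the components of the generic fibre are
geometrically irreducible. Their closures are locally cut out by factors of $F$
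in the factorial ring $k[[x,y,s]]$. So they specialize to reduced subcurves of
$C$, which are connected by Zariski's theorem. These form some $\lambda$ with
$\delta(\lambda)=d$, and the arc lies in $B_\lambda$. Thus every component of
$\ov{\Sigma_d}$ through $o$ is such a $B_\lambda$. Removing the other components
gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second isomorphism is Theorem \ref{thm:jac}. For the first, by Lemma
\ref{lem:strata}(i),(iii) it suffices to work on $B$ itself. Ordering the
$D\in\lambda$ trivializes the sign local system on
$B_\lambda\cap\Sigma_{\delta(\lambda)}$. So Theorem \ref{thm:hilb} and Lemma
\ref{lem:strata}(ii) give
\[
R\pi^{[n]}_*\Lambda\cong\bigoplus_{\lambda\in\cP}
IC\bigl(R\pi^{[n-\delta(\lambda)]}_{\lambda,\sm*}\Lambda\bigr)
\otimes\LL^{\delta(\lambda)},
\]
which is the form of \cite[Theorem 5.10]{MSV}. Let $H_D$ be the local system of
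first cohomology of the nonsingular fibres of $\cC_{\lambda,D}$. Summing over $n$
and using \eqref{eq:mac} and \eqref{eq:genus}, we get
\[
(q\LL)^{1-g(C)}\bigoplus_nq^nR\pi^{[n]}_*\Lambda\cong
\bigoplus_{\lambda\in\cP}IC\left(\bigotimes_{D\in\lambda}(q\LL)^{1-g(D)}
\frac{\bigoplus_iq^i\,\ext^iH_D[-i]}{(1-q)(1-q\LL)}\right).
\]
It remains to move $IC$ inside the tensor product. By the K\"unneth formula, each
complex $\bigotimes_DIC(\ext^{i_D}H_D)[-i_D]$ is a summand of
$R\pi^J_{\lambda*}\Lambda$. By Theorem \ref{thm:jac} for $\pi_\lambda$ and Fact
\ref{fact:dec}, such a summand is the intersection complex of its restriction to
a dense open subset of $B_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Suppose one admissible family is a pullback of another. The pullback of
$IC(\ext^iR^1\pi_{\sm*}\Lambda)[-i]$ is then a summand of the direct image from
the pulled back Jacobian. As above, it is the intersection complex of its generic
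restriction. Any two deformations of $D$ are \'etale locally pullbacks of one
versal deformation, so $Gr^i_PH^*(\ov J_D)$ is the same in all admissible
families. Now take the stalk of Theorem \ref{thm:main} at $o\in B$.
\end{proof}

\section{Appendix}

We check condition (b) of Definition \ref{def:adm} for versal families. Over
$\CC$ this is due to Teissier and Diaz--Harris \cite{T,DH}, and in arbitrary
characteristic it is stated in \cite[Theorem 3.3]{MRV2}. For completeness we give
the classical argument, which perturbs the parametrization.

\begin{proposition}
In a versal family, a point $b$ with $\delta(\cC_b)=d$ lies in $\ov{N_d}$.
\end{proposition}

\begin{proof}
By versality, any deformations over $k[[s]]$ of the singularities of $\cC_b$ are
induced by an arc in $B$. So it suffices to deform each $R=R_p$ so that the
singularities of the geometric generic fibre are $\delta_p=\dim\wt R/R$ nodes.

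Let $U$ be the normalization of an affine neighbourhood of $p$, and let
$\gamma:U\to\mathbb A^2$ be given by two generators of the maximal ideal of $p$.
Choose a finite dimensional space $V\subset\cO(U)$ which surjects onto $\cO_W$ for
every subscheme $W\subset U$ of length at most four. For $w\in V^2$, consider the
map $\gamma+w$. It is two conditions on $w$ that this map ramify at a given point,
three that it identify two given points with the same tangent line, and four that
it identify three given points. The points move in one, two and three dimensions
respectively. So, for $w$ outside a proper closed subset of $V^2$, the map
$\gamma+w$ is an immersion whose only multiple points are transverse double
points. Fix such a $w$. Then $\gamma+sw$ has the same property over $k((s))$.

The map $\gamma+sw$ makes $\wt R[[s]]$ a finite $k[[x,y,s]]$-module of depth two.
It is therefore the cokernel of a square matrix, whose determinant $F$ reduces
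modulo $s$ to an equation of $R$. The ring map $k[[x,y,s]]/(F)\to\wt R[[s]]$
reduces to the inclusion $R\to\wt R$. So it is injective, and its cokernel is
free of rank $\delta_p$ over $k[[s]]$. Hence the generic fibre of $F=0$ is
normalized by $\gamma+sw$ and has cogenus $\delta_p$. By the choice of $w$ its
singularities are nodes.
\end{proof}

\end{document}
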